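\documentclass[a4paper,UKenglish]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\newcommand{\LET}{\textsc{Lettericity}}
\newcommand{\PCSP}{\textsc{Profiled CSP}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\obs}{\operatorname{obs}}
\newcommand{\core}{\operatorname{core}}

\title{Lettericity Is Computable in $2^{\Oh(k\log k)}n^2$ Time and Has Obstructions of Size $2^{\Theta(k)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lettericity, parameterized algorithms, forbidden induced subgraphs, kernelization}

\begin{document}
\maketitle

\begin{abstract}
A graph has lettericity at most $k$ if its vertices can be ordered and labelled with $k$ letters so that the adjacency of two vertices depends only on the letter of the earlier one and the letter of the later one. Deciding this was recently proved \textsf{NP}-complete, and the fastest known parameterized algorithm takes time doubly exponential in $k$.

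We solve the problem in time $2^{\Oh(k\log k)}n^2$ (Theorem~\ref{thm:algorithm}). The exponent is optimal up to the logarithm: there is no $2^{o(k)}n^{\Oh(1)}$ algorithm unless $\mathsf{FPT}=\mathsf{W[1]}$ (Theorem~\ref{thm:w1}). Removing the logarithm would solve \textsc{3-SAT} with $M$ clauses in time $2^{\Oh(M/\log M)}$ (Theorem~\ref{thm:sat}). There is also no polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$ (Theorem~\ref{thm:kernel}).

We further show that the largest minimal forbidden induced subgraph for lettericity at most $k$ has $2^{\Theta(k)}$ vertices (Theorem~\ref{thm:obstructions}). This disproves the conjecture of Alecu, Kant\'e, Lozin and Zamaraev that $\Oh(k)$ vertices suffice, and improves their upper bound of $2^{\Oh(k^2\log k)}$ to the correct order of the exponent.
\end{abstract}

\section{Introduction}

Petkov\v{s}ek~\cite{Pet} defined the lettericity $\ell(G)$ of a graph and proved that the graphs with $\ell(G)\le k$ are well-quasi-ordered by induced subgraphs and have finitely many minimal forbidden induced subgraphs, or \emph{obstructions}. The parameter also captures geometric griddability of permutation classes~\cite{AFKLVZ}. The problem \LET{} asks whether $\ell(G)\le k$ for a given $n$-vertex graph $G$ and integer $k$. Earlier work leaves wide gaps, both for this problem and for the obstructions.
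\begin{itemize}
\item Fernau, German, Mann and Morawietz~\cite{FGMM}, and independently Vatter~\cite{Vat}, proved that \LET{} is \textsf{NP}-complete. Variants with part of the solution prescribed are classified in~\cite{GMS,FGMM}.
\item Alecu, Kant\'e, Lozin and Zamaraev~\cite{AKLZ} solve \LET{} in time $2^{\Oh(k^22^{2k})}n^3$. It is asked in~\cite{FGMM} whether this can be brought down to $2^{\Oh(k)}n^{\Oh(1)}$.
\item It is proved in~\cite{AKLZ} that obstructions have $2^{\Oh(k^2\log k)}$ vertices, and conjectured that they have $\Oh(k)$ vertices (Conjecture~18 in the arXiv version).
\end{itemize}

Our first result is an algorithm with running time $2^{\Oh(k\log k)}n^2$ (Theorem~\ref{thm:algorithm}). It turns a representation with $2k+1$ letters into one with $k$ letters. Each vertex is viewed as an edge joining its old letter to its new letter, and two spanning forests of these edges carry all the information about a partial solution that is needed to extend it.

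Our second result is that the largest obstruction has $2^{\Theta(k)}$ vertices (Theorem~\ref{thm:obstructions}). The upper bound comes from a pumping lemma. The lower bound comes from a reduction that stores a table with $2^d$ entries in a graph using $\Oh(d)$ letters.

The same reduction gives complexity lower bounds. The bound of~\cite{FGMM} assumes the Exponential Time Hypothesis, which has since been refuted; see~\cite{MIT,Unp} for accounts. Like other recent work~\cite{Mol,KPSXZ}, we assume $\mathsf{FPT}\neq\mathsf{W[1]}$ instead, and we exclude time $2^{o(k)}n^{\Oh(1)}$ (Theorem~\ref{thm:w1}). A factor $\log k$ in the exponent remains open, so we do not settle whether a $2^{\Oh(k)}n^{\Oh(1)}$ algorithm exists. We show that it would solve \textsc{3-SAT} with $M$ clauses in time $2^{\Oh(M/\log M)}$ (Theorem~\ref{thm:sat}). On formulas with $N$ variables and $\Oh(N)$ clauses, this would beat the bound $2^{\Oh(N\log\log N/\sqrt{\log N})}$ that came with the refutation~\cite{Unp}. Finally, we rule out polynomial kernels unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$ (Theorem~\ref{thm:kernel}).

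\smallskip\noindent
\emph{Earlier ideas.} The algorithm uses iterative compression~\cite{RSV}. Running a dynamic program along an approximate solution goes back to~\cite{BK} and is used for lettericity in~\cite{AKLZ}. Bounding the length of a factor by induction on its alphabet is the plan of~\cite{AKLZ}, and our recurrence resembles those for Simon's congruence~\cite{KS}. Controlling letters by inflating vertices into cliques and independent sets comes from~\cite{FGMM,Vat}. Finding a permutation that is not a subsequence of a given word was shown to be hard in~\cite{Uzn}, and guessing how often each value is used is a device from~\cite{CFG}.

\section{Preliminaries}

\subsection{General Notions}
Let $[n]=\{1,\dots,n\}$. We write $E(u,v)=1$ if the vertices $u,v$ are adjacent and $E(u,v)=0$ otherwise. For words, $u\sqsubseteq w$ means that $u$ is a subsequence of $w$. A \emph{factor} is a contiguous subsequence. For a linear order $\prec$ and sets $X,Y$, we write $X\prec Y$ if every element of $X$ precedes every element of $Y$. Throughout, $k\ge1$.

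\subsection{Notation for the Lettericity Problem}
A \emph{representation} of $G$ over an alphabet $\Sigma$ consists of a linear order $\prec$ of $V(G)$, a map $\lambda\colon V(G)\to\Sigma$ and a \emph{decoder} $D\colon\Sigma^2\to\{0,1\}$ such that $E(u,v)=D(\lambda(u),\lambda(v))$ whenever $u\prec v$. The least possible $|\Sigma|$ is $\ell(G)$. Reversing $\prec$ and transposing $D$ gives another representation. The first and the last vertex of each letter are the \emph{anchors} of the representation.

Reading the letters in order gives a word $w$, and we write $G=\Gamma_D(w)$, identifying vertices with positions. Subsequences of $w$ give induced subgraphs. A \emph{$k$-obstruction} is a graph $G$ with $\ell(G)>k$ and $\ell(G-v)\le k$ for every vertex $v$. Let $\obs(k)$ be the largest number of vertices of a $k$-obstruction.

\begin{lemma}[\cite{Pet}]\label{lem:addvertex}
A representation of $G-v$ with $k$ letters yields one of $G$ with $2k+1$ letters.
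\end{lemma}
\begin{proof}
Split each letter in two according to adjacency to $v$. Put $v$ last and give it a new letter.
\end{proof}

Sections~\ref{sec:algorithm} and~\ref{sec:upper} compare two representations of one graph. The first is denoted $(<,\gamma,C)$, its alphabet is $\Lambda$, and its letters are called \emph{types}. The second is denoted $(\prec,\lambda,D)$ and has an alphabet $\Sigma$ of size $k$, disjoint from $\Lambda$.

\subsection{Distinguishers and Intervals}
A vertex $z\notin\{u,v\}$ \emph{distinguishes} $u$ and $v$ if $E(z,u)\ne E(z,v)$. Two vertices without a distinguisher are \emph{twins}. We use two known facts.

\begin{lemma}[{\cite[Lemma~1]{FGMM}}; necessity is from~\cite{Fer}]\label{lem:between}
An order $\prec$ and a map $\lambda$ extend to a representation if and only if, for any two vertices with the same letter, all their distinguishers lie between them.
\end{lemma}

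\begin{lemma}[{\cite[Lemma~17]{AKLZ}}]\label{lem:twins}
If $v$ belongs to a set of four pairwise twins, then $\ell(G-v)=\ell(G)$.
\end{lemma}

\section{The Algorithm}\label{sec:algorithm}

\begin{theorem}\label{thm:algorithm}
There is a deterministic algorithm that, in time $2^{\Oh(k\log k)}n^2$, finds a representation of a given graph with at most $k$ letters or reports that none exists.
\end{theorem}

The main task is the following compression step. We are given a representation $(<,\gamma,C)$ of $G$ with $h$ types, and we seek one over $\Sigma$.

\subsection{Few Decoders Suffice}

\begin{lemma}\label{lem:decoders}
From $C$ one can list $(2hk)^{2k}$ decoders on $\Sigma$ such that, if $\ell(G)\le k$, then $G$ has a representation with one of them.
\end{lemma}
\begin{proof}
For each $a\in\Sigma$ choose two pairs $\varphi_a,\psi_a\in\Lambda\times[2k]$, in all possible ways. If $\varphi_a=(c,i)$ and $\psi_b=(c',i')$, set $D'(a,b)=C(c,c')$ when $i<i'$, and $D'(a,b)=C(c',c)$ otherwise. List all the resulting decoders $D'$.

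Let $(\prec,\lambda,D)$ be a representation of $G$. Let $f_a$ and $l_a$ be the first and last vertex of a used letter $a$. Take $\varphi_a$ to be the type of $f_a$ together with its rank under $<$ among the anchors, and define $\psi_a$ from $l_a$ in the same way. Then $D'(a,b)=E(f_a,l_b)$ whenever $f_a\neq l_b$. If $u\prec v$ have letters $a,b$, then $f_a\preceq u\prec v\preceq l_b$, so $E(u,v)=D(a,b)=E(f_a,l_b)=D'(a,b)$. Thus $(\prec,\lambda,D')$ is a representation.
\end{proof}

\subsection{Traces and Cores}
Fix a decoder $D$ on $\Sigma$. Let $v_1<\dots<v_n$ be the vertices and let $G_i=G[\{v_1,\dots,v_i\}]$. The \emph{trace} of a representation $(\prec,\lambda,D)$ of $G_i$ is the sequence of pairs $(\gamma(v),\lambda(v))$, listed in the order $\prec$.

We regard a sequence over $\Lambda\times\Sigma$ as a list of edges of a bipartite multigraph on $\Lambda\cup\Sigma$, and we speak of its connected components. A subsequence $\tau$ of $\sigma$, with fixed positions in $\sigma$, is \emph{faithful} if for every split $\sigma=\sigma_1\sigma_2$ and each $j\in\{1,2\}$, the entries of $\tau$ lying in $\sigma_j$ have the same components as $\sigma_j$. Faithfulness is transitive, and it is preserved when one entry is inserted into both sequences at corresponding places.

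Let $\core(\sigma)$ consist of the entries whose endpoints are not connected by the earlier entries, together with those whose endpoints are not connected by the later entries. Entries of the first kind contain a spanning forest of every prefix, and entries of the second kind contain one of every suffix. Each kind forms a forest. So $\core(\sigma)$ is faithful and has length at most $2(h+k)$.

A pair $(c,a)$ \emph{fits} the split $\sigma_1\sigma_2$ if
\[
C(c',c)=D(a',a)\ \text{ for all $(c',a')$ in $\sigma_1$},\qquad
C(c',c)=D(a,a')\ \text{ for all $(c',a')$ in $\sigma_2$}.
\]
We have $E(v_j,v_i)=C(\gamma(v_j),\gamma(v_i))$ for all $j<i$. Hence inserting $v_i$ with letter $a$ into a representation of $G_{i-1}$ gives a representation of $G_i$ exactly when $(\gamma(v_i),a)$ fits the corresponding split of the trace.

\begin{lemma}\label{lem:fit}
Whether $(c,a)$ fits $\sigma_1\sigma_2$ depends only on the components of $\sigma_1$ and of $\sigma_2$.
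\end{lemma}
\begin{proof}
Define a function on $\Lambda\cup\Sigma$ by $c'\mapsto C(c',c)$ and $a'\mapsto D(a',a)$. The first condition says that this function is constant on every edge of $\sigma_1$, that is, on every component. For the second condition use $a'\mapsto D(a,a')$.
\end{proof}

\subsection{The Algorithm Itself}
Let $\mathcal S_0$ contain only the empty sequence, and let
\[
\mathcal S_i=\bigl\{\core\bigl(\tau_1\,(\gamma(v_i),a)\,\tau_2\bigr):\ \tau_1\tau_2\in\mathcal S_{i-1},\ a\in\Sigma,\ (\gamma(v_i),a)\text{ fits }\tau_1\tau_2\bigr\}.
\]

\begin{lemma}\label{lem:dp}
Every member of $\mathcal S_i$ is a faithful subsequence of the trace of some representation of $G_i$ with decoder $D$. Conversely, every such trace has a faithful subsequence in $\mathcal S_i$.
\end{lemma}
\begin{proof}
We use induction on $i$, the case $i=0$ being trivial. Suppose that $(\gamma(v_i),a)$ fits $\tau_1\tau_2\in\mathcal S_{i-1}$, and let $\tau_1\tau_2$ be faithful in a trace $\sigma$ for $G_{i-1}$. Split $\sigma$ directly after the last entry of $\tau_1$, or at the start if $\tau_1$ is empty. By Lemma~\ref{lem:fit} the pair fits this split, so we may insert $v_i$ there. The new core is faithful in the new trace.

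Conversely, delete $v_i$ from a representation of $G_i$. The remaining trace is split at the place of $v_i$, and it has a faithful subsequence $\tau\in\mathcal S_{i-1}$. By Lemma~\ref{lem:fit}, $(\gamma(v_i),\lambda(v_i))$ fits the induced split of $\tau$. The resulting member of $\mathcal S_i$ is faithful in the trace of $G_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
Each $\mathcal S_i$ has at most $(hk+1)^{2(h+k)}$ members. So in time $(h+k)^{\Oh(h+k)}n$ we can compute all these sets for all decoders of Lemma~\ref{lem:decoders}. By Lemma~\ref{lem:dp}, $\ell(G)\le k$ if and only if $\mathcal S_n\ne\emptyset$ for some decoder. Storing a predecessor for each member lets us replay the insertions in a linked list and obtain a representation within the same time.

Now add the vertices of the input graph one at a time, keeping a representation over $\Sigma$. After each addition apply Lemma~\ref{lem:addvertex} and then compress with $h=2k+1$. If a compression fails, an induced subgraph has lettericity greater than $k$, and we reject.
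\end{proof}

\section{An Upper Bound on the Size of Obstructions}\label{sec:upper}

\begin{theorem}\label{thm:upper}
$\obs(k)\le 3\cdot120^{2k}$.
\end{theorem}

We show that a long word has a factor after which more vertices can be inserted without using more letters. Fix a decoder $C$ on $\Lambda$.

\subsection{Sweeps and Blocks}
Types $c,c'$ are \emph{dependent} if $C(c,c')\ne C(c',c)$, and two vertices are dependent if their types are. Rearranging a word while keeping the order of all dependent pairs does not change its graph. We write $u\sim u'$ for such rearrangements.

Let $A\subseteq\Lambda$ with $|A|\ge2$. A \emph{path} in a word is a nonempty subsequence whose consecutive entries are dependent. A word over $A$ is an \emph{$A$-sweep} if, for all $c,c'\in A$, it has a path starting with $c$ and ending with $c'$. A sweep contains every type of $A$. If a sweep exists, then dependence defines a connected graph on $A$, so every type of $A$ is dependent on another one. An \emph{$A$-block} is a concatenation of five $A$-sweeps.

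\begin{lemma}\label{lem:nonsweep}
If $u\in A^*$ is not an $A$-sweep, then $u\sim u_1u_2$, where each of $u_1,u_2$ omits some type of $A$.
\end{lemma}
\begin{proof}
Suppose there is no path from $c$ to $c'$. Let $u_2$ consist of the positions that end a path starting with $c$, and let $u_1$ be the rest. No position of $u_2$ is followed by a dependent position of $u_1$, so $u\sim u_1u_2$. The word $u_1$ omits $c$ and the word $u_2$ omits $c'$.
\end{proof}

\subsection{The Pumping Lemma}

\begin{lemma}\label{lem:pump}
Let $\ell(\Gamma_C(w))\le k$. Suppose that $w$ has disjoint factors $B_1,\dots,B_{4k}$, in this order, where $B_i$ is an $A_i$-block and $A_1\supseteq\dots\supseteq A_{4k}$. Then there is an $i$ such that inserting any word over $A_i$ directly after $B_i$ keeps the lettericity at most $k$.
\end{lemma}

\begin{proof}
Let $<$ be the order of $w$, and let $(\prec,\lambda,D)$ be a representation of $\Gamma_C(w)$ over $\Sigma$. Discard the at most $2k$ blocks containing one of its anchors. Let $B=S_1S_2S_3S_4S_5$ be a remaining $A$-block. For $c\in A$ and $j\in[5]$ fix a vertex $y_c^j$ of type $c$ in $S_j$. Note that no vertex outside $B$ distinguishes two vertices of $B$ of the same type.

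\smallskip\noindent\textbf{Step 1: each remaining block has a direction.}
Let $y<z<y'$ lie in $B$, where $y,y'$ have the same type and are dependent on $z$. Then $z$ distinguishes $y$ and $y'$. If $z$ followed both in $\prec$, the last vertex with letter $\lambda(z)$ would distinguish them too. But that vertex is an anchor and lies outside $B$. Symmetrically, $z$ cannot precede both. So $z$ lies between $y$ and $y'$ in $\prec$.

Call $c\in A$ \emph{increasing} if $y_c^1\prec y_c^5$, and \emph{decreasing} otherwise. Let $y$ be a vertex of type $c$ in $B$, and let $z\in S_2S_3S_4$ be dependent on it. In $\prec$, the vertex $z$ lies between $y_c^1$ and $y_c^5$. It also lies between $y$ and $y_c^5$ if $y<z$, and between $y_c^1$ and $y$ if $z<y$. Hence $<$ and $\prec$ agree on $\{y,z\}$ exactly when $c$ is increasing.

Applied to $\{y_c^2,y_{c'}^3\}$, this shows that dependent types $c,c'$ have the same direction. By connectivity all types of $A$ have the same direction, which we call the direction of $B$. Reversing the representation keeps the anchors and exchanges the directions. In Steps 2 and 3 we therefore consider only increasing blocks.

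In an increasing block the two orders agree on every dependent pair that meets $S_2S_3S_4$. Moreover,
\begin{equation}\label{eq:sweeps}
S_j\prec S_{j'}\qquad\text{whenever } j'\ge j+2 .
\end{equation}
Indeed, for $x\in S_j$ and $y\in S_{j'}$, the sweep $S_{j+1}$ has a path whose first vertex is dependent on $x$ and whose last vertex is dependent on $y$.

Enumerate all vertices as $v_1\prec\dots\prec v_n$. For letters $a,a'$ and $0\le p\le n$, write $a\approx_p a'$ if $D(a,\lambda(v_q))=D(a',\lambda(v_q))$ for all $q>p$. These equivalence relations become coarser as $p$ grows, and $\approx_n$ has one class. Let $v_t$ be the $\prec$-last vertex of $S_1$. Call $B$ \emph{stable} if $\lambda(y_c^1)\approx_t\lambda(y_c^3)$ for all $c\in A$.

\smallskip\noindent\textbf{Step 2: a stable block can be pumped.}
Write $w=\alpha B\omega$. Let $S_2'$ consist of the vertices of $S_2$ that precede $v_t$ in $\prec$, and let $S_2''$ be the rest of $S_2$. By Step~1, $S_2\sim S_2'S_2''$. By~\eqref{eq:sweeps}, the vertices of $B$ up to $v_t$ are exactly those of $S_1S_2'$. For an arbitrary $u'\in A^*$ consider
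\[
w'=\alpha\,S_1S_2'\;u'\;S_2''S_3S_4S_5\,\omega .
\]
Insert the vertices of $u'$ into $\prec$ directly after $v_t$, in their own order, and give those of type $c$ the letter $a_c=\lambda(y_c^3)$. We check that this represents $\Gamma_C(w')$. Let $y$ be a new vertex of type $c$.
\begin{itemize}
\item For an old vertex $x\preceq v_t$ we have $D(\lambda(x),a_c)=E(x,y_c^3)$. In $w'$, the vertices $y$ and $y_c^3$ lie on the same side of $x$, so this equals $E(x,y)$.
\item For an old vertex $x\succ v_t$, stability gives $D(a_c,\lambda(x))=D(\lambda(y_c^1),\lambda(x))=E(y_c^1,x)$. In $w'$, the vertices $y$ and $y_c^1$ lie on the same side of $x$, so this equals $E(y,x)$.
\item For a later new vertex of type $c'$, stability gives $D(a_c,a_{c'})=E(y_c^1,y_{c'}^3)=C(c,c')$.
\end{itemize}
Given $u\in A^*$, take $u'=S_2''S_3S_4S_5u$. Then $w'$ has a subsequence equivalent to $\alpha Bu\omega$, so $\ell(\Gamma_C(\alpha Bu\omega))\le k$.

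\smallskip\noindent\textbf{Step 3: at most $k-1$ increasing blocks are unstable.}
Let $B$ be unstable because of the type $c$, and put $a=\lambda(y_c^1)$ and $a'=\lambda(y_c^3)$. Let $p$ be least with $a\approx_p a'$. Then $p>t$ and $D(a,\lambda(v_p))\ne D(a',\lambda(v_p))$, and no later vertex has the letter of $v_p$. So $v_p$ is an anchor. It lies outside $B$ and does not distinguish $y_c^1$ and $y_c^3$. It follows $y_c^1$, so it must precede $y_c^3$. With~\eqref{eq:sweeps} we obtain
\[
S_1\prec v_p\prec S_5 .
\]
Assign to $B$ the $\approx_p$-class $X$ of $a$. It has at least two elements, and it determines $p$ as the first index at which $X$ is a class. The classes of all the relations form a laminar family on $k$ letters, which has at most $k-1$ members of size at least two. It remains to show that different blocks receive different sets.

Suppose that $B_i$ and $B_{i'}$, with $i<i'$, receive the same $X$ and hence the same $p$. Their first sweeps contain vertices $y\in B_i$ and $y'\in B_{i'}$ with letters in $X$. Both precede $v_p$, so they have the same neighbours after $v_p$. Choose a type in $A_{i'}\subseteq A_i$ that is dependent on the type of $y'$, and choose vertices $z\in B_i$ and $z'\in B_{i'}$ of this type in the fifth sweeps. Both follow $v_p$. As $y<z<y'<z'$, the vertex $y'$ distinguishes $z$ and $z'$, while $y$ does not. This is a contradiction.

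\smallskip
We have excluded at most $2k+2(k-1)<4k$ blocks, and Step~2 applies to any other block.
\end{proof}

\subsection{Counting the Vertices}

\begin{lemma}\label{lem:count}
Let $G=\Gamma_C(\alpha u\omega)$ be a $k$-obstruction, where $u\in A^*$ and $|A|=j\ge1$. Let $0\le L\le 4k$. Suppose that $\alpha$ has disjoint factors $B_1,\dots,B_{4k-L}$, in this order, such that $B_i$ is an $A_i$-block, $A_1\supseteq\dots\supseteq A_{4k-L}\supseteq A$, and all types occurring in $\alpha u$ after $B_i$ belong to $A_i$. Then $|u|\le3\cdot30^{j-1}2^L$.
\end{lemma}
\begin{proof}
We use induction on $j+L$. If $j=1$, the vertices of $u$ are pairwise twins, and $|u|\le3$ by Lemma~\ref{lem:twins}.

If $L=0$, then $u$ is empty. Otherwise delete a vertex $v$ of $u$ and apply Lemma~\ref{lem:pump} to $G-v$, obtaining an index $i$. Write $\alpha u\omega=\alpha'B_i\beta v\omega'$, so that $\beta v\in A_i^*$. The graph of $\alpha'B_i\,\beta v\,\beta\omega'$ has lettericity at most $k$ and contains $G$, a contradiction.

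Let $j\ge2$ and $L\ge1$. Repeatedly cut off the shortest prefix of $u$ that is an $A$-sweep, until five have been cut off or the remainder is not a sweep. In the first case write $u=Bu'$, where $B$ is a block. In the second case put $B=u$ and let $u'$ be empty.

A shortest sweep is a non-sweep followed by a single position. By Lemma~\ref{lem:nonsweep}, in either case $B$ is equivalent to a concatenation of at most $15$ words that each omit a type of $A$. After this rearrangement, the induction hypothesis applies to each of them with parameters $(j-1,L)$. If $u'$ is nonempty, the hypothesis applies to $u'$ in the original word with parameters $(j,L-1)$, with $B$ as the additional block. Hence
\[
|u|\le15\cdot3\cdot30^{j-2}2^L+3\cdot30^{j-1}2^{L-1}=3\cdot30^{j-1}2^L.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:addvertex}, a $k$-obstruction is $\Gamma_C(u)$ for a word $u$ over $2k+1$ types. Apply Lemma~\ref{lem:count} with $\alpha,\omega$ empty, $j=2k+1$ and $L=4k$.
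\end{proof}

\section{Reduction from Constraint Satisfaction to Lettericity}\label{sec:reduction}

An instance of \PCSP{} has variables with domain $[s]$, where $s\ge2$, and $m\ge1$ constraints of arity $d\ge1$. Constraint $i$ has a scope $(x_{i,1},\dots,x_{i,d})$, in which variables may repeat, and a set $F_i\subseteq[s]^d$ of forbidden tuples. The instance also has a \emph{profile}, consisting of integers $\mu(j,c)\ge0$ for $j\in[d]$ and $c\in[s]$, with $\sum_c\mu(j,c)=m$ for every $j$. A \emph{solution} is an assignment $\alpha$ that gives no constraint a forbidden tuple and satisfies $|\{i:\alpha(x_{i,j})=c\}|=\mu(j,c)$ for all $j,c$.

\begin{theorem}\label{thm:reduction}
Given an instance $I$ of \PCSP{} and an integer $k\ge38md+s$, one can construct in time polynomial in $k+s^d$ a graph $G_{I,k}$ such that $\ell(G_{I,k})\le k$ if and only if $I$ has a solution.

Moreover, $G_{I,k}$ has pairwise disjoint vertex sets $V_{i,\mathbf c}$, for $i\in[m]$ and $\mathbf c\in F_i$, such that $G_{I,k}-V_{i,\mathbf c}$ is isomorphic to $G_{I',k}$, where $I'$ arises by removing $\mathbf c$ from $F_i$.
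\end{theorem}

We first restate $I$ as the task of avoiding a subsequence of a long word. We then encode this word with a number of letters that does not depend on its length.

\subsection{Tables as Words}
A \emph{symbol} is a pair $(j,c)$ with \emph{level} $j\in\{0,\dots,d\}$ and \emph{value} $c\in[s]$. Let $\#=(0,1)$. For $j\in[d]$ and $F\subseteq[s]^{d-j+1}$ define words by
\[
W_d(F)=\prod_{c\in F}(d,c),\qquad
W_j(F)=\prod_{c=1}^{s}(j,c)\,W_{j+1}\bigl(\{\mathbf c:(c,\mathbf c)\in F\}\bigr)\,(j,c)\quad(j<d),
\]
where products are concatenations in increasing order of $c$. Then $|W_1(F)|\le3s^d$. For $\mathbf c=(c_1,\dots,c_d)$ let
\[
P(\mathbf c)=(1,c_1)\cdots(d-1,c_{d-1})\,(d,c_d)\,(d-1,c_{d-1})\cdots(1,c_1).
\]
For $j<d$ the symbol $(j,c)$ occurs exactly twice in $W_j(F)$. Induction on the level therefore gives $P(\mathbf c)\sqsubseteq W_1(F)$ if and only if $\mathbf c\in F$.

Let $U=W_1([s]^d)$. For an assignment $\alpha$ that gives constraint $i$ the tuple $\mathbf c_i$, put
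\[
W=W_1(F_1)\,\#U\#\,W_1(F_2)\,\#U\#\cdots\#U\#\,W_1(F_m),\qquad
P_\alpha=P(\mathbf c_1)\#\cdots\#P(\mathbf c_m).
\]

\begin{lemma}\label{lem:or}
$P_\alpha\sqsubseteq W$ if and only if $\mathbf c_i\in F_i$ for some $i$.
\end{lemma}
\begin{proof}
If $\mathbf c_i\in F_i$, embed $P(\mathbf c_i)$ in $W_1(F_i)$. Embed each earlier factor $P(\mathbf c_{i'})\#$ in its own copy of $U\#$, and each later factor $\#P(\mathbf c_{i'})$ in its own copy of $\#U$.

Conversely, let an embedding send the $i$th $\#$ of $P_\alpha$ to the $n_i$th $\#$ of $W$, and put $n_0=0$ and $n_m=2m-1$. Take the least $i\ge1$ with $n_i\le2i-1$. Then $n_{i-1}\ge2i-2$, so $P(\mathbf c_i)$ is embedded in $W_1(F_i)$.
\end{proof}

The word $P_\alpha$ has length $r=2md-1$. Write each of its symbols twice, obtaining a word of length $T=2r$. Its $t$th symbol has the form $(j_t,\alpha(x_t))$, where the level $j_t$ and the variable $x_t$ do not depend on $\alpha$. For the symbols $\#$ we use an extra variable, whose value is $1$. Let $\mathcal V=\{x_t:t\in[T]\}$, so $|\mathcal V|\le r$.

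Create a set $\Theta$ of $T$ \emph{tokens}, each labelled by a symbol. Use the label $(j,c)$ exactly $4\mu(j,c)$ times for $1\le j<d$, the label $(d,c)$ exactly $2\mu(d,c)$ times, and the label $\#$ exactly $2(m-1)$ times. Each level has as many tokens as positions. An enumeration $\theta_1,\dots,\theta_T$ of $\Theta$ \emph{spells} $\alpha$ if $\theta_t$ has label $(j_t,\alpha(x_t))$ for all $t$. Such an enumeration exists exactly when $\alpha$ has profile $\mu$.

For a symbol $\sigma$, let $R_\sigma$ list the tokens with label $\sigma$. Let $\widehat W\in\Theta^*$ arise from $W$ by replacing every symbol $\sigma$ with $R_\sigma R_\sigma$.

\begin{lemma}\label{lem:tokens}
Let $\theta_1,\dots,\theta_T$ spell $\alpha$. If $\alpha$ is not a solution, then $\theta_1\cdots\theta_T\sqsubseteq\widehat W$. If $\alpha$ is a solution, then $\widehat W=u_1\cdots u_r$, where $u_i$ contains neither $\theta_{2i-1}$ nor $\theta_{2i}$.
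\end{lemma}
\begin{proof}
The first statement follows from Lemma~\ref{lem:or}. For the second, let $P_\alpha=\sigma_1\cdots\sigma_r$. For $i=1,\dots,r$, remove from $W$ the longest prefix $w_i$ of what remains that avoids $\sigma_i$. If something were left over, each $w_i$ would be followed by an occurrence of $\sigma_i$. These occurrences would be distinct, because consecutive symbols of $P_\alpha$ have different levels. This would give $P_\alpha\sqsubseteq W$, contrary to Lemma~\ref{lem:or}. So $W=w_1\cdots w_r$, and we let $u_i$ be the image of $w_i$.
\end{proof}

\subsection{Arrangements}
Consider a bipartite graph whose sides are called \emph{carriers} and \emph{events}, with each side partitioned into \emph{groups}. An \emph{arrangement} is a linear order $\prec$ of all its vertices together with a partition into \emph{classes}, subject to two conditions. Each class lies inside a group, and all distinguishers of two vertices of one class lie between them. It suffices to check the second condition for consecutive members of a class.

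Form a graph $H$ by adding all edges between carriers of the same group and all edges between events of different groups. The \emph{$k$-inflation} arises from $H$ by replacing each carrier with a clique of $k+1$ twins and each event with an independent set of $k+1$ twins.

\begin{lemma}\label{lem:inflation}
The $k$-inflation has lettericity at most $k$ if and only if there is an arrangement with at most $k$ classes.
\end{lemma}
\begin{proof}
Given an arrangement, place the copies of each vertex consecutively and use the classes as letters. If $u,v$ lie in one group, a copy of $u$ and a copy of $v$ are distinguished only by the copies of their distinguishers in the bipartite graph. So Lemma~\ref{lem:between} applies.

Given a representation with $k$ letters, choose for every vertex of $H$ a copy that shares its letter with another copy. This gives a representation of $H$ in which $D(a,a)=1$ for the letters of carriers and $D(a,a)=0$ for the letters of events. Hence each letter is used on a clique of carriers or on an independent set of events, and so inside one group. By Lemma~\ref{lem:between} we have an arrangement.
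\end{proof}

We will repeatedly use two immediate properties of a class.
\begin{description}
\item[(P1)] If $u\prec u'\prec u''$ are members, no vertex distinguishes $u'$ from both $u$ and $u''$.
\item[(P2)] If the neighbourhoods of members $u_1,u_2,\dots$ within some vertex set form a strictly increasing chain, then $u_1\prec u_2\prec\cdots$ or $u_1\succ u_2\succ\cdots$.
\end{description}
Property (P2) holds because, by (P1), neither the smallest nor the largest of three such members can be the middle one.

\subsection{Constructed Gadgets}
The carriers of each gadget form one group. Every event forms a group by itself, except for the ticks of the word gadget.

\smallskip\noindent\textbf{Chain Gadget.}
For disjoint nonempty sets of events $Z_1,\dots,Z_p$, take $p+1$ carriers with neighbourhoods $Z_1\cup\dots\cup Z_i$ for $0\le i\le p$. If they form one class, then by (P2) either $Z_1\prec\dots\prec Z_p$ or $Z_1\succ\dots\succ Z_p$. Conversely, if $Z_1\prec\dots\prec Z_p$, the carriers can be placed before, between and after these sets to form one class.

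\smallskip\noindent\textbf{Matching Gadget.}
We are given $\rho$ \emph{left pairs} $(a_i,b_i)$ and $\rho$ \emph{right pairs} $(a'_j,b'_j)$ of events, where $a_i,b_i,a'_j,b'_j$ are distinct for all $i,j$. Create $2\rho$ new \emph{private events} $q_i,q'_j$, and $2\rho$ \emph{halves} with two carriers each. The carriers of the left half $L_i$ have neighbourhoods $\{q_i,a_i,b_i\}$ and $\{q_i,b_i\}$. Those of the right half $L'_j$ have neighbourhoods $\{q'_j,a'_j\}$ and $\{q'_j,a'_j,b'_j\}$.

\begin{lemma}\label{lem:matching}
\begin{enumerate}
\item In every arrangement these carriers occupy at least $\rho$ classes. Suppose they occupy exactly $\rho$, and that $a_i\prec q_i$ and $q'_j\prec b'_j$ for all $i,j$. Then there is a bijection $\pi$ of $[\rho]$ with $a_i\prec a'_{\pi(i)}$ and $b_i\prec b'_{\pi(i)}$ for all $i$.
\item If the events are ordered so that $a_i\prec a'_{\pi(i)}\prec\{q_i,q'_{\pi(i)}\}\prec b_i\prec b'_{\pi(i)}$ for a bijection $\pi$ and all $i$, then the carriers can be placed to form $\rho$ classes.
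\end{enumerate}
\end{lemma}
\begin{proof}
By (P1), applied to the private events, a class meets at most two halves. This gives the bound, and in case of equality each class is the union of two halves. Their private events distinguish every vertex of one half from every vertex of the other. So one half precedes the other, with both private events in between.

The event $a_i$ lies between the two carriers of $L_i$ and precedes $q_i$, so $L_i$ cannot be the second half of its class. Likewise $L'_j$ cannot be the first. Thus each class consists of some $L_i$ followed by some $L'_j$. Both $a'_j$ and $b_i$ distinguish every vertex of $L_i$ from every vertex of $L'_j$, so they lie between the halves. Hence $a_i\prec a'_j$ and $b_i\prec b'_j$.

For item 2, place the carriers of $L_i$ directly before and after $a_i$, and those of $L'_{\pi(i)}$ directly before and after $b'_{\pi(i)}$, in the order listed. These four carriers form a class.
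\end{proof}

\noindent\textbf{Word Gadget.}
Regard the tokens as events. Let $y_0,y_{T+1}$ be two further events, and put $Y=\Theta\cup\{y_0,y_{T+1}\}$. Let the word $R^-$ list $Y\setminus\{y_0\}$ and let $R^+$ list $Y\setminus\{y_{T+1}\}$. Define
\[
J=(R^-)^{T+2}\;y_0\,\widehat W\,y_{T+1}\;(R^+)^{T+2}.
\]
The copies of $R^-$ are the \emph{initial rounds}, and the copies of $R^+$ are the \emph{final rounds}. Create a group of events $e_0,\dots,e_{|J|}$, called \emph{ticks}, and carriers $z_1,\dots,z_{|J|}$, called \emph{jobs}. The \emph{kind} of $z_i$ is the $i$th entry of $J$. The neighbours of $z_i$ are its kind and the ticks $e_0,\dots,e_{i-1}$.

\begin{lemma}\label{lem:wordsound}
In every arrangement the jobs occupy at least $T+1$ classes. Suppose they occupy exactly $T+1$ and the ticks form one class. Then, after possibly reversing the order, $y_0\prec y_{T+1}$, and the following holds: if $y_0\prec y_1\prec\dots\prec y_T\prec y_{T+1}$ enumerates $Y$, then $y_1\cdots y_T\not\sqsubseteq\widehat W$.
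\end{lemma}
\begin{proof}
By (P2), each class of jobs is ordered monotonically by index. By (P1), the kind of a job cannot differ from the kinds of both an earlier and a later job of its class. So the kind changes at most once along a class, and there is at most one round containing two jobs of that class.

Suppose there are at most $T+1$ classes of jobs. Then some initial round has its $T+1$ jobs in distinct classes, and so does some final round. In particular there are exactly $T+1$ classes. Fix two such rounds. Call the jobs of a class $K$ in these rounds its \emph{initial} and \emph{final} job, and denote their kinds by $\mathrm{in}(K)$ and $\mathrm{out}(K)$. Then $\mathrm{in}$ is a bijection onto $Y\setminus\{y_0\}$ and $\mathrm{out}$ is a bijection onto $Y\setminus\{y_{T+1}\}$. Every job of $K$ between these two has kind $\mathrm{in}(K)$ or $\mathrm{out}(K)$.

If the ticks form one class, (P2) lets us assume $e_0\prec e_1\prec\cdots$. Since $z_i$ distinguishes $e_{i-1}$ and $e_i$, also $z_1\prec z_2\prec\cdots$. Let $g_0$ and $g_{T+1}$ be the jobs directly before and after $\widehat W$. The event $y_0$ distinguishes $g_0$ from the initial job of its class, so $y_0\prec g_0$. Symmetrically $g_{T+1}\prec y_{T+1}$. Hence $y_0\prec y_{T+1}$.

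Now let $Y$ be enumerated as stated, and suppose $y_1\cdots y_T\sqsubseteq\widehat W$. This gives jobs $g_0\prec g_1\prec\dots\prec g_{T+1}$, where $g_i$ has kind $y_i$. Let $i$ be least with $g_i\prec y_i$, so $1\le i\le T+1$. The set $\{y_0,\dots,y_{i-1}\}$ contains $i$ values of $\mathrm{out}$ and only $i-1$ values of $\mathrm{in}$. So some class $K$ has $\mathrm{out}(K)=y_a$ and $\mathrm{in}(K)=y_b$ with $a<i\le b$. We have
\[
y_a\prec g_a\prec g_i\prec y_i\preceq y_b .
\]
If $g_a\in K$, then $y_b$ distinguishes $g_a$ from the initial job of $K$, so $y_b\prec g_a$. If $g_a$ lies in another class $K'$, then $\mathrm{out}(K')\ne y_a$. Then $y_a$ distinguishes $g_a$ from the final job of $K'$, so $g_a\prec y_a$. Both cases contradict the display.
\end{proof}

\begin{lemma}\label{lem:wordcomplete}
Let $y_0\prec\dots\prec y_{T+1}$ enumerate $Y$, and let $\widehat W=u_1\cdots u_r$, where $u_i$ contains neither $y_{2i-1}$ nor $y_{2i}$. Then the ticks and jobs can be placed so that the ticks form one class and the jobs form $T+1$ classes.
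\end{lemma}
\begin{proof}
Keep the order $e_0,z_1,e_1,z_2,\dots$, so that the ticks form a class. Add the entry $y_0$ of $J$ that precedes $\widehat W$ to $u_1$, and the entry $y_{T+1}$ that follows it to $u_r$. Place the initial rounds before $y_0$, the jobs of $u_i$ between $y_{2i-1}$ and $y_{2i}$, and the final rounds after $y_{T+1}$.

For $i\in[T+1]$, let $K_i$ consist of the jobs of kind $y_i$ that precede $y_{i-1}$ and the jobs of kind $y_{i-1}$ that follow $y_i$. These sets partition the jobs. Indeed, for $i\in[T]$ no job of kind $y_i$ lies between $y_{i-1}$ and $y_{i+1}$, all jobs of kind $y_0$ follow $y_1$, and all jobs of kind $y_{T+1}$ precede $y_T$. Two jobs of $K_i$ are distinguished by the ticks between them and, if their kinds differ, by $y_{i-1}$ and $y_i$. These events then lie between them as well.
\end{proof}

\subsection{The Reduction Itself}
The events include the tokens, the variables in $\mathcal V$, \emph{position markers} $p_0,\dots,p_T$ and \emph{value markers} $v_0,\dots,v_s$. We add the following gadgets.
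\begin{enumerate}
\item The word gadget, with $y_0=p_0$ and $y_{T+1}=p_T$.
\item Two matching gadgets for each level $j$. Below, $\theta$ ranges over the tokens of level $j$, $c(\theta)$ is the value of its label, and $t$ ranges over the positions with $j_t=j$.
\begin{itemize}
\item The first has left pairs $(\theta,v_{c(\theta)-1})$ and right pairs $(p_t,x_t)$.
\item The second has left pairs $(p_{t-1},x_t)$ and right pairs $(\theta,v_{c(\theta)})$.
\end{itemize}
Let $Q$ be the set of all $4T$ private events.
\item Two chain gadgets, one for $(\{p_0\},\dots,\{p_T\},Q,\{v_0\},\dots,\{v_s\})$ and one for $(\Theta\cup\{p_0\},Q,\mathcal V)$.
\end{enumerate}
Give every group of events and every chain gadget the \emph{cost} $1$, a matching gadget the cost $\rho$, and the jobs the cost $T+1$. There are $6T+|\mathcal V|+s+3$ groups of events, so the total cost is
\[
9T+|\mathcal V|+s+6\le38md+s\le k.
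\]
Add isolated events, each a group of cost $1$, until the total is $k$. Let $G_{I,k}$ be the $k$-inflation. The construction takes time polynomial in $k+s^d$.

Removing $\mathbf c$ from $F_i$ deletes one symbol of $W$, and hence one factor of $J$. Let $V_{i,\mathbf c}$ consist of the copies of the jobs of this factor and of the ticks with the same indices. These sets have the property stated in Theorem~\ref{thm:reduction}.

\subsection{Correctness}
By Lemma~\ref{lem:inflation}, we must show that $I$ has a solution if and only if there is an arrangement with at most $k$ classes.

\smallskip\noindent\textbf{Forward Direction.}
Let $\alpha$ be a solution, spelled by $\theta_1,\dots,\theta_T$. Order the events so that
\[
p_0\prec\theta_1\prec p_1\prec\dots\prec\theta_T\prec p_T\prec Q\prec v_0\prec\alpha^{-1}(1)\prec v_1\prec\dots\prec\alpha^{-1}(s)\prec v_s .
\]
Each chain gadget can be placed as one class. Lemma~\ref{lem:matching}(2) applies to all matching gadgets, with $\theta_t$ matched to position $t$. Lemmas~\ref{lem:tokens} and~\ref{lem:wordcomplete} place the word gadget. The conditions on a class involve only the vertices of one gadget, so these placements can be combined. We obtain at most $k$ classes.

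\smallskip\noindent\textbf{Backward Direction.}
Take an arrangement with at most $k$ classes. By Lemmas~\ref{lem:matching} and~\ref{lem:wordsound}, every group occupies at least as many classes as its cost. Hence it occupies exactly that many. Orient the order as in Lemma~\ref{lem:wordsound}, so that $p_0\prec p_T$. The first chain gadget gives $p_0\prec\dots\prec p_T\prec Q\prec v_0\prec\dots\prec v_s$. The second then gives $\Theta\prec Q\prec\mathcal V$.

So Lemma~\ref{lem:matching}(1) applies to every matching gadget. Combining the levels, we obtain level-preserving bijections $\pi^-,\pi^+\colon\Theta\to[T]$ such that
\[
p_{\pi^+(\theta)-1}\prec\theta\prec p_{\pi^-(\theta)},\qquad
v_{c(\theta)-1}\prec x_{\pi^-(\theta)},\qquad
x_{\pi^+(\theta)}\prec v_{c(\theta)}
\]
for every token $\theta$. The first relation gives $\pi^+(\theta)\le\pi^-(\theta)$. Both maps are bijections, so they are equal.

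Let $\theta_t$ be the token mapped to $t$. Then $p_0\prec\theta_1\prec\dots\prec\theta_T\prec p_T$ and $v_{c(\theta_t)-1}\prec x_t\prec v_{c(\theta_t)}$. Define $\alpha(x)$ as the number $c$ with $v_{c-1}\prec x\prec v_c$. Then $\theta_1,\dots,\theta_T$ spells $\alpha$. By Lemma~\ref{lem:wordsound}, $\theta_1\cdots\theta_T\not\sqsubseteq\widehat W$. By Lemma~\ref{lem:tokens}, $\alpha$ is a solution. This proves Theorem~\ref{thm:reduction}.

\section{Consequences for Obstructions and Complexity}

For two-valued variables the profile can be dropped. Given $m$ constraints of arity $d$, add $m$ constraints on new, pairwise distinct variables with no forbidden tuples, and set $\mu(j,c)=m$ for all $j,c$. Every assignment extends to one with this profile: give the $i$th new constraint the complement of the tuple of the $i$th old one. We obtain the following.

\begin{corollary}\label{cor:boolean}
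Theorem~\ref{thm:reduction} holds for Boolean instances without a profile, for every $k\ge76md+2$.
\end{corollary}

\subsection{The Size of Obstructions}

\begin{theorem}\label{thm:obstructions}
For every $k$ we have $2^{\lfloor(k-2)/76\rfloor}\le\obs(k)\le3\cdot120^{2k}$. In particular, $\obs(k)=2^{\Theta(k)}$.
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. For the lower bound let $d=\lfloor(k-2)/76\rfloor$; we may assume $d\ge1$. Apply Corollary~\ref{cor:boolean} to a single constraint on $d$ distinct variables that forbids all $2^d$ tuples. The resulting graph $G$ has $\ell(G)>k$, so it contains a $k$-obstruction as an induced subgraph. Allowing any one tuple $\mathbf c$ makes the instance solvable, so $\ell(G-V_{1,\mathbf c})\le k$. The obstruction therefore meets each of the $2^d$ disjoint sets $V_{1,\mathbf c}$.
\end{proof}

\subsection{Lettericity Complexity Results}

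As usual, $o(k)$ is meant effectively: it stands for $k/g(k)$, where $g\ge1$ is computable, nondecreasing and unbounded.

\begin{theorem}\label{thm:w1}
Unless $\mathsf{FPT}=\mathsf{W[1]}$, \LET{} cannot be solved in time $2^{o(k)}n^{\Oh(1)}$.
\end{theorem}
\begin{proof}
We reduce from the $\mathsf{W[1]}$-complete problem of finding a clique of size $q\ge2$ in a graph with $\nu\ge2$ vertices~\cite{DF}. Encode each of the $q$ vertices by $b=\lceil\log_2\nu\rceil$ Boolean variables. For each pair, a constraint of arity $2b$ forbids all tuples that do not encode an edge. Corollary~\ref{cor:boolean} gives an equivalent instance of size polynomial in $q+\nu$, with $k=\Oh(q^2b)$.

If $g(k)\ge q^2$, then $2^{k/g(k)}=\nu^{\Oh(1)}$. Otherwise $k$ is bounded by a computable function of $q$. So an algorithm with running time $2^{k/g(k)}n^{\Oh(1)}$ puts the clique problem in $\mathsf{FPT}$.
\end{proof}

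\begin{theorem}\label{thm:sat}
Let $0\le\delta<1$. If \LET{} can be solved in time $2^{\Oh(k\log^\delta k)}n^{\Oh(1)}$, then \textsc{3-SAT} with $M$ clauses can be solved in time $2^{\Oh(M/\log^{1-\delta}M)}$.
\end{theorem}
\begin{proof}
Replace each variable by one copy per occurrence, joined by a cycle of implications. We may then assume that each variable occurs at most three times and that there are $M'=\Theta(M)$ occurrences in total. Let $s=2^b$, where $b\ge1$ is least with $s^2b\ge M'$. Then $s^2=\Oh(M/\log M)$.

Greedily divide the clauses into at most $s$ \emph{rows} and the variables into at most $s$ \emph{columns}, each involving at most $sb+3$ occurrences. For each row and column, split their common occurrences into as few \emph{bundles} of size at most $b$ as possible. A bundle becomes a variable with domain $[s]$, identified with $\{0,1\}^b$, which gives truth values to its occurrences. A row or column has at most $(sb+3)/b+s\le2s+3$ bundles.

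For each row, a constraint requires that its clauses are satisfied. For each column, a constraint requires that occurrences of the same variable get the same truth value. After padding with dummy variables and constraints, we have $m=2s$ and $d=2s+3$. The constraints can be satisfied exactly when the formula can.

There are $\binom{m+s-1}{s-1}^d=2^{\Oh(s^2)}$ profiles, and we try them all. For each one, Theorem~\ref{thm:reduction} gives an instance with $k=\Oh(s^2)$ and $n=s^{\Oh(s)}$. The total time is $2^{\Oh(s^2\log^\delta s)}=2^{\Oh(M/\log^{1-\delta}M)}$.
\end{proof}

\begin{theorem}\label{thm:kernel}
Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, \LET{} has no kernel of size polynomial in $k$.
\end{theorem}
\begin{proof}
By the cross-composition theorem~\cite{BJK}, it suffices to do the following in polynomial time. Given $2^b$ instances of \textsc{3-SAT} on the same $\nu$ variables, we must produce an instance of \LET{} with $k$ polynomial in $\nu+b$ that is positive exactly when one of the formulas is satisfiable.

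Introduce $b$ Boolean variables that select a formula. For each of the $\nu^3$ triples of original variables, take a constraint on this triple and the $b$ selectors. It forbids the tuples that falsify a clause of the selected formula whose variables lie in the triple. Apply Corollary~\ref{cor:boolean} with $m=\nu^3$ and $d=b+3$.
\end{proof}

\section{Conclusions}

The best possible parameter dependence for \LET{} lies between $2^{\Omega(k)}$ and $2^{\Oh(k\log k)}$, assuming $\mathsf{FPT}\ne\mathsf{W[1]}$. By Theorem~\ref{thm:sat}, an exponent $k\log^\delta k$ with $\delta<1/2$ would also improve the known bound for sparse \textsc{3-SAT}. Can the new methods for satisfiability give an exponent $o(k\log k)$? The graphs in that theorem have superpolynomial size, so it does not address whether \LET{} can be solved in time $2^{\Oh(n)}$. This part of the question in~\cite{FGMM} remains open as well.

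For obstructions the order of the exponent is now known, and we have not tried to optimize the constants. It would be interesting to find out in which hereditary classes, for instance cographs or permutation graphs, the $k$-obstructions have polynomial size.

\end{document}
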